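\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\newtheoremstyle{under}{}{}{}{}{}{:}{ }{\underline{\thmname{#1}\thmnumber{ #2}}}
\theoremstyle{under}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[]{Classifying the homogeneous Borel suborders of the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to order-isomorphism, the Borel sets of reals that are isomorphic to their restrictions to every open interval. There are exactly $\aleph_1$ such orders. Those that are not finite Boolean combinations of $F_\sigma$ sets are determined by their Wadge class and Baire category, and so by their topology. The others are not determined by their topology, and we give a complete finite invariant for them. We deduce a classification of all transitive Borel suborders of $\R$. Under the Axiom of Determinacy, both classifications extend to arbitrary sets of reals.
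\end{abstract}

\maketitle

\section{Introduction}

A nonempty set $A \subseteq \R$, regarded as a suborder of $(\R,<)$, is \emph{homogeneous} if $A$ is order-isomorphic to $A \cap I$ for every open interval $I$. The familiar examples are $\R$, the rationals $\Q$, and the irrationals $\I$. By Cantor's theorem, $\Q$ is the only countable one up to isomorphism.

Uncountable homogeneous sets are abundant. Ervin \cite{Ervin} showed that every nonempty union of tail-equivalence classes in $\Z^\omega \cong \I$ is homogeneous. He used such sets to split $\I$ into two pieces that are \emph{everywhere isomorphic}, meaning isomorphic in each open interval, and he proved that $\R$ has no such splitting. His construction gives $2^{2^{\aleph_0}}$ homogeneous order types. Whether the homogeneous sets of size $\aleph_1$ are all isomorphic is independent of ZFC, by Baumgartner's theorem \cite{Baumgartner}.

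One may still hope for an extension of Cantor's theorem to the sets of reals that can be written down. We give such an extension here: a complete classification of the homogeneous Borel sets.

We begin with a reduction. A homogeneous set is dense, and an isomorphism between dense subsets of two open intervals extends to an isomorphism of the intervals. So the complement of a homogeneous set $A \neq \R$ is homogeneous, and its order type determines that of $A$. A nonmeager homogeneous Borel set is comeager in some interval and therefore comeager, and it cannot be isomorphic to a dense meager set. Thus it is enough to classify the \emph{meager} homogeneous Borel sets.

Call a set \emph{simple} if it is a finite Boolean combination of $F_\sigma$ sets. The answer takes different forms for simple and non-simple sets. Let $C = 2^\omega$, and for $A \subseteq \R$ put
\[
\Gamma(A) = \{f^{-1}[A] : f\colon C \to \R \text{ is continuous}\}.
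\]
A \emph{Wadge class} is the family of all preimages of one set $X \subseteq C$ under continuous maps $C \to C$, and $X$ is then \emph{complete} for the class. We call a Wadge class $\Gamma$ \emph{$\sigma$-local} if it contains every $Y \subseteq C$ that can be covered by countably many closed sets, on each of which $Y$ agrees with a member of $\Gamma$. For instance, $\mathbf\Sigma^0_\xi$ and $\mathbf\Pi^0_\xi$ are $\sigma$-local when $\xi \geq 3$.

\begin{theorem}\label{high}
The map $A \mapsto \Gamma(A)$ induces a bijection from the order types of meager, homogeneous, non-simple Borel sets onto the $\sigma$-local Wadge classes of Borel sets that contain a non-simple set. Two homogeneous non-simple Borel sets are order-isomorphic if and only if they are homeomorphic.
\end{theorem}

In particular, every such order is isomorphic to its reverse. The proof also applies to concrete sets. It shows, for example, that an increasing homeomorphism of $\R$ carries the numbers normal in base $2$ onto the numbers normal in base $3$.

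Simple sets behave differently. Remove from a Cantor set the points that are isolated from the left, and place countably many copies of the result densely in $\R$, with disjoint closures. We obtain a homogeneous set that is not isomorphic to its reverse, although the two are homeomorphic. When Cantor sets are nested more deeply, the order type also records how many of them a point is one-sided in. Our second theorem says that information of this kind is all there is.

For $n \geq 1$, let $Q_n$ be the poset with $2n$ elements whose order is generated by
\[
l_1 < \dots < l_{n-1} < t, \qquad r_1 < \dots < r_{n-1} < t, \qquad t < p.
\]
For a finite poset $P$, let $D(P)$ be the set of its nonempty downward closed subsets, ordered by inclusion. In Section 3 we assign to every meager homogeneous simple set $A$ a \emph{depth} $n \geq 1$ and a \emph{type} $\tau(A) \in D^n(Q_n)$.

\begin{theorem}\label{low}
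Two meager homogeneous simple sets are order-isomorphic if and only if they have the same depth and the same type. For every $n \geq 1$, every element of $D^n(Q_n)$ is the type of such a set of depth $n$.
\end{theorem}

The numbers of types of depth $1$, $2$, $3$ are $2$, $6$, $65$, and the sequence outgrows every tower of exponentials of fixed height. Depth $1$ gives the two classical cases, $\Q$ and the dense countable union of Cantor sets. There are $\aleph_1$ Wadge classes of Borel sets \cite{Wadge}, so the two theorems show that there are exactly $\aleph_1$ homogeneous Borel order types.

These orders occur inside every Borel set. Say that $A$ is \emph{homogeneous on} an open interval $I$ if $A \cap I$ becomes homogeneous when $I$ is identified with $\R$. A linear order is \emph{transitive} if its automorphism group acts transitively on it. As in \cite{Ervin}, $LM$ is the order obtained by replacing each point of $L$ with a copy of $M$.

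\begin{theorem}\label{trans}
Let $A \subseteq \R$ be Borel.
\begin{enumerate}
\item[(a)] Every open interval has an open subinterval on which $A$ is empty or homogeneous.
\item[(b)] If $A$ is uncountable, then $A$ is transitive if and only if it is isomorphic to a homogeneous Borel set, to $\Q\I$, or to $L\R$ for a countable transitive order $L$.
\end{enumerate}
\end{theorem}

The countable transitive orders were classified by Morel \cite{Morel}, so this determines all transitive Borel suborders of $\R$. That $\Q\I$ is transitive without being homogeneous was observed by Akin and Hrbacek \cite{AH}. Part (a) implies that no dense Borel set is rigid, in contrast to the dense set of Dushnik and Miller \cite{DM}. In ZF + DC + AD, our proofs give all three theorems with the word ``Borel'' deleted.

The closest earlier work is topological. Building on a theorem of Steel \cite{Steel}, van Engelen \cite{vE} classified the topologically homogeneous zero-dimensional Borel spaces up to homeomorphism. This was extended under determinacy by Carroy, Medini and M\"uller \cite{CMM} and by Medini \cite{Medini}. The topological counterpart of the statement about rigidity is due to van Engelen, Miller and Steel \cite{vEMS}. The homeomorphisms in these results need not respect the order. Our proof of Theorem \ref{high} follows their general plan, but uses no structural analysis of Wadge classes. On the side of orders, Louveau and Saint-Raymond \cite{LSR} proved that the Borel suborders of $\R$ are well-quasi-ordered by embeddability. Embeddability is much coarser than isomorphism here, since every uncountable Borel set of reals contains a copy of $\R$.

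Our methods use separability throughout, which leaves the following open.

\begin{question}
Is there a similar classification of the non-separable Borel linear orders that are isomorphic to all of their open intervals?
\end{question}

We use the following conventions. Intervals are nondegenerate, and are open unless we call them compact. A \emph{thin} set is a compact nowhere dense subset of $\R$, and a \emph{Cantor set} is a nonempty perfect thin set. Every thin set lies in a Cantor set, and every Cantor set is order-isomorphic to $C$ with its lexicographic order. We identify $C$ with a Cantor set when convenient. A \emph{portion} of a thin set $K$ is a nonempty set $K \cap I$, where $I$ is an interval with no endpoint in $K$. A portion of $\R$ is an interval. The simple sets form a Boolean algebra, and the preimage of a simple set under a continuous function with $G_\delta$ domain is simple. Our reference for descriptive set theory is \cite{Kechris}.

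\section{Proof of Theorem 1}

We first reduce isomorphism of meager sets to a problem about embedding compact sets. A \emph{pattern} is a pair $(K,X)$, where $K$ is thin and $X \subseteq \R$. Only $X \cap K$ matters. For $B \subseteq \R$, let $\Age(B)$ be the class of patterns $(K,X)$ such that for every interval $I$ there is a continuous strictly increasing map $e\colon K \to I$ with $e^{-1}[B] = X \cap K$. This class is closed under replacing $K$ by a closed subset.

The next lemma is an ordered form of the back-and-forth argument for meager spaces used in \cite{Steel, vE}. It has no definability hypothesis.

\begin{lemma}\label{baf}
Suppose that $A$ is covered by countably many thin sets $K$ with $(K,A) \in \Age(B)$, and that $B$ is covered by countably many thin sets $L$ with $(L,B) \in \Age(A)$. Then an automorphism of $\R$ maps $A$ onto $B$.
\end{lemma}

\begin{proof}
Both sets are meager, so they have dense complements. We may therefore add all rational singletons to both covers. Consider order-isomorphisms $h\colon F \to F'$ between thin sets such that $h[A \cap F] = B \cap F'$. We show that any such $h$ extends to one with domain $F \cup K$, for any $K$ in the first cover.

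The map $h$ matches each component $J$ of $\R \setminus F$ with a component $J'$ of $\R \setminus F'$. Choose increasing sequences $(a_i)_{i \in \Z}$ in $J \setminus K$ and $(b_i)_{i \in \Z}$ in $J'$ that tend to the ends of $J$ and of $J'$. Since $(K,A) \in \Age(B)$, we can embed the thin set $K \cap (a_i,a_{i+1})$ continuously in $(b_i,b_{i+1})$, sending exactly the points of $A$ into $B$. Doing this for all $J$ and $i$ gives a strictly increasing extension of $h$. Its range is closed, because the new pieces are locally finite in each $J'$. It is also meager and bounded, and hence thin.

By symmetry we can likewise add any member of the second cover to the range. Start from the empty map and alternate these steps through both covers. The union is an isomorphism from a set containing $\Q \cup A$ to a set containing $\Q \cup B$, and it maps $A$ onto $B$. It extends to $\R$.
\end{proof}

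If $A$ is homogeneous, then $(K,A) \in \Age(A)$ for every thin $K$. Applying the lemma to $A$ and $A \cap I$, with $I$ identified with $\R$, gives a converse:
\begin{itemize}
\item[(H)] A nonempty set $A$ that is covered by countably many thin sets $K$ with $(K,A) \in \Age(A)$ is homogeneous.
\end{itemize}

This gives a way to build homogeneous sets. Given countably many patterns $(K,X)$, choose countably many pairwise disjoint increasing affine copies of the sets $K$, so that every interval contains a copy of each. We call the union of the corresponding copies of the sets $X \cap K$ a \emph{shuffle} of the patterns. A shuffle is meager, and by (H) it is homogeneous unless it is empty.

\begin{claim}\label{patch}
Let $B$ be meager and homogeneous, let $K$ be thin, and let $X \subseteq K$. If $X$ is covered by countably many closed sets $F \subseteq K$ with $(F,X) \in \Age(B)$, then $(K,X) \in \Age(B)$.
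\end{claim}

\begin{proof}
Put $A = X \cup (B \setminus K)$. The sets $F$, together with countably many thin sets disjoint from $K$, cover $A$, and all of their patterns are in $\Age(B)$. Every interval has a subinterval missing $K$, so $\Age(B) \subseteq \Age(A)$. By Lemma \ref{baf} some automorphism $h$ of $\R$ maps $A$ onto $B$. It carries $(K,X)$ to $(h[K],B)$, which is in $\Age(B)$.
\end{proof}

We now compare $\Age(A)$ with $\Gamma(A)$. For an open or compact interval $J$, define $\Gamma(A,J)$ like $\Gamma(A)$, using only maps into $J$.

When $J$ is compact, $\Gamma(A,J)$ is a Wadge class. To see this, identify $J$ with $[-1,1]$, identify $C$ topologically with $\{-1,0,1\}^\omega$, and use the signed digit map
\[
\pi\colon C \to J, \qquad \pi(z) = \sum_i z_i 2^{-i-1}.
\]
It sends each cylinder $V$ onto a compact interval. The three immediate subcylinders of $V$ go onto the left, middle and right halves of $\pi[V]$, and the relative interiors of these halves cover $\pi[V]$. Finite open covers of a subspace of $C$ can be refined to clopen partitions. Choosing one digit at a time, we can therefore write every continuous $f\colon G \to \pi[V]$, where $G \subseteq C$, as $\pi \circ g$ with $g\colon G \to V$ continuous. In particular, $\pi^{-1}[A]$ is complete for $\Gamma(A,J)$. Note also that $\pi$ has a continuous right inverse on the irrationals of $J$. Hence if $\pi^{-1}[A]$ is simple, so is $A \cap J$.

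Call a Borel set $A$ \emph{rich} if $\Gamma(A,I) = \Gamma(A)$ for every interval $I$, and $A \cap J$ is non-simple for some compact interval $J$. Every homogeneous non-simple Borel set is rich.

Closure properties like the following one are obtained in \cite{vE, CMM} from a detailed study of Wadge classes. We prove it directly, by adapting the Martin--Monk argument \cite[21.15]{Kechris} to partial functions.

\begin{claim}\label{closure}
Let $A$ be rich, let $G \subseteq C$ be $G_\delta$, and let $f\colon G \to \R$ be bounded and continuous. If $Y \subseteq C$ satisfies $Y \cap G = f^{-1}[A]$ and $Y \setminus G$ is simple, then $Y \in \Gamma(A)$.
\end{claim}

\begin{proof}
Choose a compact interval $J$ containing the range of $f$ such that $A \cap J$ is not simple, and let $X = \pi^{-1}[A]$. Then $X$ is non-simple and complete for $\Gamma(A)$, and $Y \cap G = g^{-1}[X]$ for a continuous $g\colon G \to C$. For each cylinder $V$ we have $X \in \Gamma(A,\pi[V])$, so there is a continuous $g_V\colon C \to V$ with $g_V^{-1}[X] = X$.

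A partial function $\psi$ on $C$ \emph{preserves} $X$ if $\psi(x) \in X \Leftrightarrow x \in X$ on its domain, and \emph{reverses} $X$ if $\psi(x) \in X \Leftrightarrow x \notin X$ there. Call $\psi$ \emph{tame} if it does one or the other, it is continuous with $G_\delta$ domain, and $X \setminus \dom\psi$ is simple.

A composition $\psi' \circ \psi$ of tame maps is tame. Indeed, the part of $X$ outside its domain is the union of $X \setminus \dom\psi$ and the preimage under $\psi$ of one of the simple sets $X \setminus \dom\psi'$ and $(C \setminus X) \setminus \dom\psi'$. Moreover, a tame map has dense domain. If the domain missed a cylinder $V$, then $X \cap V$ would be simple, and so would $X = g_V^{-1}[X \cap V]$.

Suppose that $Y \notin \Gamma(A)$. By Wadge's lemma \cite[21.14]{Kechris} there is a continuous $u\colon C \to C$ with $u^{-1}[Y] = C \setminus X$. The map $\varphi = g \circ u$ reverses $X$. It is tame, since $X \setminus \dom\varphi = u^{-1}[(C \setminus G) \setminus Y]$. Write $\dom\varphi = \bigcap_m H_m$, with the $H_m$ open and decreasing.

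We will choose maps $g_0, g_1, \ldots$ from among the $g_V$. For $\varepsilon \in 2^\omega$ and $k \leq m$, put
\[
\psi_k = g_k \circ \varphi^{\varepsilon_k}, \qquad \Psi_{k,m} = \psi_k \circ \dots \circ \psi_{m-1},
\]
where $\varphi^0$ and $\Psi_{k,k}$ are the identity on $C$. Suppose that $g_0, \dots, g_{m-1}$ have been chosen. As $k \leq m$ and $\varepsilon$ vary, there are only finitely many maps $\varphi \circ \Psi_{k,m}$. They are tame, so their domains are dense $G_\delta$ sets and have a common point. By continuity, this point lies in a cylinder $V$ such that every $\Psi_{k,m}[V]$ has diameter less than $2^{-m}$ and closure contained in $H_m$. Let $g_m = g_V$.

Fix $\varepsilon$ and $k$. The ranges of the maps $\Psi_{k,m}$ are nonempty and decrease with $m$, and by construction their closures shrink to a point $x_k(\varepsilon) \in \dom\varphi$. This point depends continuously on $\varepsilon$, and only on the coordinates $\varepsilon_i$ with $i \geq k$. Choose $y_m \in \dom\Psi_{k,m}$. Then $\Psi_{k+1,m}(y_m) \to x_{k+1}(\varepsilon)$ and $\Psi_{k,m}(y_m) \to x_k(\varepsilon)$. Since $\psi_k$ is defined and continuous at $x_{k+1}(\varepsilon)$, we get
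\[
x_k(\varepsilon) = \psi_k(x_{k+1}(\varepsilon)).
\]

Changing $\varepsilon_k$ alone leaves $x_{k+1}(\varepsilon)$ fixed and changes the number of reversing factors in $\Psi_{0,k+1}$ by one. So changing any one coordinate interchanges the Borel set $W = \{\varepsilon : x_0(\varepsilon) \in X\}$ with its complement. One of these two sets is comeager in some cylinder. Changing a coordinate that the cylinder does not constrain shows that the other is comeager there too, a contradiction.
\end{proof}

We can now make continuous reductions increasing. The padding below comes from Harrington's method of making them injective, which appears in \cite{Steel}.

\begin{claim}\label{increasing}
If $A$ is rich and $Y \subseteq C$, then $Y \in \Gamma(A)$ if and only if $(C,Y) \in \Age(A)$.
\end{claim}

\begin{proof}
One direction is trivial. Let $Y \in \Gamma(A)$, and let $I$ be an interval. We work in the space $\{0,1,a,b\}^\omega$, which is homeomorphic to $C$. Let $G$ be the $G_\delta$ set of sequences with infinitely many entries in $\{0,1\}$, and let $d\colon G \to C$ erase the letters $a$ and $b$. Let $Y^\sharp$ be the union of $d^{-1}[Y]$ and the countable set of sequences that are eventually $a$. By Claim \ref{closure} we have $Y^\sharp \in \Gamma(A)$, so $Y^\sharp = f^{-1}[A]$ for a continuous $f\colon \{0,1,a,b\}^\omega \to I$.

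For each finite binary word $s$ we define a word $w_s$, from which $s$ is obtained by erasing $a$ and $b$. Begin with the empty word. Given $w_s$, we have $f(w_saaa\ldots) \in A$ and $f(w_sbbb\ldots) \notin A$, so these two points differ. For large $m$, then, $f$ maps the cylinders of $w_sa^m$ and $w_sb^m$ into disjoint intervals. Obtain $w_{s0}$ by appending $0$ to the word whose image is on the left, and $w_{s1}$ by appending $1$ to the other.

For $x \in C$ let $w_x$ be the union of the words $w_s$, for $s$ an initial segment of $x$. The map $e(x) = f(w_x)$ is continuous and strictly increasing. Since $d(w_x) = x$, we have $e^{-1}[A] = Y$.
\end{proof}

A meager set $A$ is covered by countably many Cantor sets $K$, and each pattern $(K,A)$ is a copy of some $(C,Y)$ with $Y \in \Gamma(A)$. So Claim \ref{increasing}, Lemma \ref{baf} and (H) give the following.
\begin{itemize}
\item[(R)] A rich meager set is homogeneous. Two rich meager sets $A$ and $B$ with $\Gamma(A) = \Gamma(B)$ are isomorphic.
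\end{itemize}

We now prove the theorem. Isomorphic dense sets have the same class, because the isomorphism extends to $\R$. With (R), this shows that our map on order types is well defined and injective. If $A$ is meager, homogeneous, non-simple and Borel, we have seen that $\Gamma(A)$ is a Wadge class with a non-simple complete set. It is $\sigma$-local by Claims \ref{patch} and \ref{increasing}.

Conversely, let $\Gamma$ be a $\sigma$-local class as in the theorem. Its complete set $X$ is non-simple. Let $A$ be a shuffle of $(C,X)$. Then $A$ is meager, homogeneous, non-simple and Borel, and $\Gamma \subseteq \Gamma(A)$. A set $f^{-1}[A]$ in $\Gamma(A)$ is covered by the closed sets $f^{-1}[K]$, where $K$ runs through the copies of $C$ in the shuffle. On each of these it agrees with a member of $\Gamma$, since nonempty closed subsets of $C$ are retracts of $C$. Hence $\Gamma(A) = \Gamma$.

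Finally, let $A$ and $B$ be homogeneous non-simple Borel sets. An isomorphism between them extends to $\R$, and so is a homeomorphism. Suppose conversely that they are homeomorphic. Then $A$ is homeomorphic to $B \cap (0,1)$, and Lavrentiev's theorem \cite[3.9]{Kechris} gives a $G_\delta$ set $H \supseteq A$ and a continuous $h\colon H \to (0,1)$ with $h^{-1}[B] = A$. If $Y = f^{-1}[A] \in \Gamma(A)$, then Claim \ref{closure}, applied to $B$ and $h \circ f$, gives $Y \in \Gamma(B)$. By symmetry $\Gamma(A) = \Gamma(B)$. A dense set is meager in $\R$ exactly when it is meager in itself, so $A$ and $B$ are both meager or both comeager. Now apply (R) to the two sets or to their complements. \qed

\section{Proof of Theorem 2}

Let $A$ be a meager simple set. Give the points of $A$ the \emph{color} $1$ and all other reals the color $0$. Colors are read modulo $2$. A nonempty set \emph{has color $c$} if its points of color $c$ are comeager in it. Thus $\R$ has color $0$.

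A singleton or Cantor set of color $c$ is called \emph{$0$-deep of color $c$}. A Cantor set, or $\R$ itself, is \emph{$(m+1)$-deep of color $c$} if it has color $c$ and each of its portions contains an $m$-deep set of color $c+1$.

\begin{claim}\label{depth}
If $A$ is a Boolean combination of $F_\sigma$ sets $E_1, \dots, E_m$ and $\R$ is $n$-deep, then $n \leq m$.
\end{claim}

\begin{proof}
By the Baire category theorem there is a portion $P_0$ of $\R$ such that each $E_i$ either contains $P_0$ or is meager in it. Take an $(n-1)$-deep subset of $P_0$ of color $1$, and a portion $P_1$ of it with the same property. Continuing, we get $P_0 \supseteq \dots \supseteq P_n$, with $P_k$ of color $k$. The sets $\{i : P_k \subseteq E_i\}$ increase with $k$. Each determines the color of a generic point of $P_k$, so they increase strictly.
\end{proof}

If $A$ is dense then $\R$ is $1$-deep, and we define the \emph{depth} of $A$ to be the greatest $n$ such that $\R$ is $n$-deep.

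We next define the type. Fix $n \geq 1$. For $0 \leq j \leq n$, a \emph{$j$-flag} for $A$ is a sequence $\K = (K_0, \dots, K_j)$ with
\[
\R = K_0 \supseteq K_1 \supseteq \dots \supseteq K_j,
\]
in which each $K_i$ has color $i$. We require $K_i$ to be a Cantor set if $0 < i < n$, and a Cantor set or a singleton if $i = n$.

Every $n$-flag receives a \emph{label} in $Q_n$. If $K_n$ is a Cantor set, the label is $p$. Suppose $K_n = \{x\}$. If $x$ is a two-sided limit point of $K_{n-1}$, the label is $t$. Otherwise let $k$ be least such that $x$ is isolated from one side in $K_k$. The label is $l_k$ if that side is the left, and $r_k$ if it is the right. The order on $Q_n$ was chosen to make the following true.
\begin{itemize}
\item[(L)] Let $\K$ and $\K'$ be $n$-flags ending in $\{x\}$ and $\{x'\}$. The label of $\K$ is at most that of $\K'$ if and only if, whenever $i < n$ and $x$ is a limit of $K_i$ from some side, $x'$ is a limit of $K'_i$ from that side.
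\end{itemize}

Put $T_n = Q_n$ and $T_j = D(T_{j+1})$ for $j < n$, so that $T_0 = D^n(Q_n)$. An $n$-flag \emph{realizes} $q \in T_n$ if $q$ is at most its label. For $j < n$, a $j$-flag $\K$ \emph{realizes} $\sigma \in T_j$ if, for every $\rho \in \sigma$, every portion of $K_j$ contains a set $M$ such that $(\K,M)$ is a flag realizing $\rho$. Also for $j < n$, let
\[
S(\K) = \{\rho \in T_{j+1} : \text{some flag } (\K,M) \text{ realizes } \rho\}.
\]
This set is downward closed, so it belongs to $T_j$ unless it is empty.

These notions are local. Replacing a term $K_i$, $0 < i < j$, by a portion containing $K_{i+1}$ does not change what $\K$ realizes. If $j > 0$ and we replace $K_j$ by a portion, then what was realized remains realized, while $S(\K)$ can only shrink. For $0 < j < n$, call $\K$ \emph{uniform} if no such replacement shrinks $S(\K)$. Since $T_{j+1}$ is finite, any such flag can be made uniform by passing to a portion of $K_j$. A uniform flag with $S(\K) \neq \emptyset$ realizes $S(\K)$.

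Suppose that $j > 0$ and $K_j$ is $(n-j)$-deep. Then, after passing to a portion of $K_j$, the flag $\K$ realizes some element of $T_j$. This is clear for $j = n$. For $j < n$, make $\K$ uniform and note that $S(\K) \neq \emptyset$ by downward induction. It follows that if $\R$ is $n$-deep, then the $0$-flag $(\R)$ has $S(\R) \neq \emptyset$.

For a homogeneous $A$ of depth $n$, we may therefore define the \emph{type} of $A$ to be
\[
\tau(A) = S(\R) \in D^n(Q_n).
\]
By homogeneity $(\R)$ realizes $\tau(A)$. There is also no $n$-deep set of color $1$, since otherwise every interval would contain one and $\R$ would be $(n+1)$-deep. Depth and type are preserved by automorphisms of $\R$, so they are isomorphism invariants.

To show that they are complete invariants, we need embeddings that keep track of sides. Let each of $K$ and $K'$ be a Cantor set or $\R$, and let $M \subseteq K$ be closed. A continuous strictly increasing map $e\colon M \to K'$ is \emph{roomy for $(K,K')$} if
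\begin{enumerate}
\item[(i)] whenever $x \in M$ is a limit of $K$ from some side, $e(x)$ is a limit of $K'$ from that side;
\item[(ii)] whenever $x < y$ in $M$, the set $K'$ meets $(e(x),e(y))$.
\end{enumerate}

\begin{lemma}\label{glue}
Let $K$ and $K'$ be Cantor sets, and let $G$ be a comeager subset of $K'$ consisting of two-sided limit points of $K'$. Let $M_0, M_1, \ldots$ be closed subsets of $K$, possibly empty. Suppose that for each $i$ and each portion $P$ of $K'$ we are given a map $e_{i,P}\colon M_i \to P$ that is roomy for $(K,K')$. Then there is a map $e\colon K \to K'$, roomy for $(K,K')$, that sends $K \setminus \bigcup_i M_i$ into $G$ and agrees at each point of $\bigcup_i M_i$ with one of the maps $e_{i,P}$.
\end{lemma}

\begin{proof}
Choose dense open sets $U_i \subseteq K'$ with $\bigcap_i U_i \subseteq G$. We define $e$ in stages. At each stage, the part of $K$ where $e$ is still undefined is partitioned into portions, called \emph{pieces}. Each piece is assigned a portion of $K'$ as its \emph{target}. Initially $K$ is the only piece, and its target is $K'$.

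At stage $i$, consider a piece $P$ with target $P'$. Choose a portion $P'' \subseteq P'$ with points of $P'$ on both sides of it, and let $e = e_{i,P''}$ on $N = M_i \cap P$. Each component $J$ of $\R \setminus N$ corresponds to a component $J'$ of $\R \setminus e[N]$. By (ii) and the choice of $P''$, the set $P' \cap J'$ is nonempty.

Cut $P \cap J$ into new pieces of diameter less than $2^{-i}$ that are locally finite in $J$. They are ordered like a subset of $\Z$. There are infinitely many toward an end of $J$ exactly when that end is a point $x \in N$ at which $P \cap J$ accumulates. In that case $P' \cap J'$ accumulates at $e(x)$, by (i). So we can give the new pieces disjoint targets in $P' \cap J' \cap U_i$, in the same order and of diameter less than $2^{-i}$, such that the targets converge to an end of $J'$ whenever the pieces converge to the corresponding end of $J$. Shrinking the targets, we arrange that $K'$ has points between any two of them, and between each of them and either end of $J'$.

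These stages define $e$ on $\bigcup_i M_i$. Any other $x \in K$ lies in a decreasing sequence of pieces. Their targets shrink to a point of $G$, which we take as $e(x)$.

Given $x < y$, consider the last stage at whose start they lie in one piece. Either both get their values from a single map $e_{i,P''}$, or the spacing of the new targets separates them. In both cases $K'$ has a point $z$ with $e(x) < z < e(y)$. Thus $e$ is strictly increasing and satisfies (ii). Condition (i) holds at each point by hypothesis.

It remains to check continuity. At a point outside $\bigcup_i M_i$ it holds because pieces are open in $K$ and the targets shrink. Let $x \in N$ receive its value as above, and suppose that $x$ is a limit of $K$ from some side. If $x$ is a limit of $N$ from that side, then continuity from that side follows from monotonicity and the continuity of $e_{i,P''}$. Otherwise $x$ is an end of a component $J$ on that side. Then the new pieces in $J$ converge to $x$, and their targets converge to $e(x)$.
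\end{proof}

Now let $A$ and $B$ be meager simple sets, and let $\K$ and $\K'$ be $j$-flags for $A$ and $B$ respectively, with $j < n$. Call a map from a closed subset of $K_j$ into $K'_j$ \emph{faithful} if it preserves colors and is roomy for $(K_i,K'_i)$ for every $i \leq j$.

\begin{claim}\label{compare}
Suppose that $K_j$ contains no $(n-j)$-deep set of color $j+1$, and that $\K'$ realizes some $\sigma \in T_j$ with $S(\K) \subseteq \sigma$.
\begin{enumerate}
\item[(a)] The points of $K_j$ of color $j+1$ are covered by countably many thin subsets of $K_j$, each of which has a faithful map into every portion of $K'_j$.
\item[(b)] If $j > 0$, there is a faithful map $K_j \to K'_j$.
\end{enumerate}
\end{claim}

\begin{proof}
We use downward induction on $j$. Part (b) follows from part (a) by Lemma \ref{glue}, with $G$ the set of two-sided limit points of $K'_j$ of color $j$. Indeed, preservation of color and condition (i) can be checked one point at a time, and condition (ii) for $K'_j$ implies it for each $K'_i \supseteq K'_j$.

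For (a), call a set $M \subseteq K_j$ of color $j+1$ \emph{admissible} in either of two cases. The first is that $M$ is a singleton. The second is that $M$ is a Cantor set, $M$ contains no $(n-j-1)$-deep set of color $j$, and $(\K,M)$ is uniform if $j+1 < n$. No Cantor subset of $K_j$ of color $j+1$ is $(n-j)$-deep, so each has an admissible portion.

We show that countably many admissible sets cover the points of $K_j$ of color $j+1$. These points form a simple set, which is a countable union of bounded $G_\delta$ sets. Let $E$ be one of these sets. Let $U$ be the union of all intervals $I$ such that $E \cap I$ is covered by countably many admissible sets. Then $E \cap U$ is so covered. Suppose that $E \setminus U$ is nonempty. It has no isolated points, since singletons of color $j+1$ are admissible. It is a dense $G_\delta$ subset of its closure $M$, so $M$ has color $j+1$. Also $M$ is nowhere dense in $\R$, which for $j = 0$ holds because $A$ is meager. So $M$ is a Cantor set, and it has an admissible portion $M \cap I$. But then $I \subseteq U$, although $I$ meets $E \setminus U$. Hence $E \subseteq U$.

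It remains to map an admissible set $M$ faithfully into a given portion $P'$ of $K'_j$. If $M$ is a singleton and $P'$ contains a Cantor set $M'$ of color $j+1$, this is easy: send the point to a two-sided limit point of $M'$ of color $j+1$.

Suppose first that $j+1 < n$. For each $\rho \in \sigma$ there is a Cantor set $M' \subseteq P'$ such that $(\K',M')$ realizes $\rho$. Since $\sigma \neq \emptyset$, singletons are dealt with. Let $M$ be a Cantor set. If $S(\K,M)$ is nonempty, then the uniform flag $(\K,M)$ realizes it, so it is an element of $S(\K) \subseteq \sigma$. Thus, whether or not it is empty, $S(\K,M) \subseteq \rho$ for some $\rho \in \sigma$. Take $M'$ for this $\rho$. Part (b) for the flags $(\K,M)$ and $(\K',M')$ gives a faithful map $M \to M'$.

Suppose now that $j+1 = n$. The label of $(\K,M)$ lies in $S(\K) \subseteq \sigma$, so there is a flag $(\K',M')$ with $M' \subseteq P'$ whose label is at least as large. If $M'$ is a singleton, then so is $M$, and the map $M \to M'$ is faithful by (L). If only $M$ is a singleton, we are in the easy case above. Suppose that both are Cantor sets. Since $M$ contains no $0$-deep set of color $j$, all of its points have color $n$. Apply Lemma \ref{glue} to $M$ and $M'$, with every $M_i$ empty and with $G$ the set of two-sided limit points of $M'$ of color $n$. The resulting map is faithful.
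\end{proof}

Let $A$ and $B$ be homogeneous, with the same depth $n$ and the same type. Claim \ref{compare}(a) with $j = 0$ covers $A$ by countably many thin sets whose patterns lie in $\Age(B)$. The same holds with $A$ and $B$ interchanged, so $A \cong B$ by Lemma \ref{baf}.

We turn to existence. By downward recursion on $j$ we define a \emph{scheme of type} $\sigma \in T_j$. It is a tree of closed sets, called \emph{nodes}, whose root is said to have level $j$. For $j = n$ it consists of one node, a Cantor set if $\sigma = p$ and a singleton otherwise. For $j < n$ its root $N$ is $\R$ if $j = 0$ and a Cantor set if $j > 0$, and we require the following.
\begin{itemize}
\item The children of $N$ are countably many pairwise disjoint thin sets, nowhere dense in $N$. Each is the root of a scheme whose type belongs to $\sigma$.
\item For each maximal $\rho \in \sigma$, every portion of $N$ contains a child of type $\rho$.
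\item If $\{x\}$ is a leaf of the tree, then $x$ is isolated from the left in $N$ exactly when the type of the leaf is $l_k$ with $k \leq j$. It is isolated from the right in $N$ exactly when that type is $r_k$ with $k \leq j$.
\end{itemize}

Schemes of every type exist. Given $\sigma \in T_j$ with $j < n$, fix one scheme of each type $\rho \in \sigma$. If $j = 0$, place disjoint affine copies of them densely in $\R$, as in a shuffle.

If $j > 0$, place the copies densely in $(0,1)$ instead. Choose a countable dense set $Z \subseteq (0,1)$ consisting of all leaves of types $l_k$ and $r_k$ with $k \leq j$, together with some points outside all of the copies. Split each point of $Z$ into two adjacent points. This turns $[0,1]$ into an order isomorphic to a Cantor set, which we take as $N$. Identify a split leaf of type $l_k$ with the right one of its two points, and a split leaf of type $r_k$ with the left one. Such a leaf was already isolated, within its copy, on the side of the new jump. So the copies remain closed in $N$, and the three conditions hold.

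Now take $\tau \in T_0$ and the scheme of type $\tau$ just built. Let $A$ be the set of reals for which the last level containing them is odd. This set is a shuffle of finitely many patterns, so it is meager and homogeneous. Nodes of the same level are disjoint, so the points of a level $j$ node that lie in none of its children have color $j$. Hence each branch $(N_0, \dots, N_j)$ from the root is a flag for $A$.

The label of a branch ending in a leaf is the type of that leaf. By downward induction, every branch $(N_0, \dots, N_j)$ realizes the type of $N_j$, and $N_j$ is $(n-j)$-deep. Since $A$ is a Boolean combination of the unions of levels $1, \dots, n$, it is simple, and by Claim \ref{depth} its depth is exactly $n$. Thus $\tau \subseteq \tau(A)$. The reverse inclusion is the case $j = 0$ of the next claim.

\begin{claim}
Let $\K$ be a $j$-flag for $A$ realizing $\sigma$, and let $(N_0, \dots, N_j)$ be a branch with $K_i \subseteq N_i$ for all $i \leq j$. Then $\sigma$ is at most the type of $N_j$.
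\end{claim}

\begin{proof}
For $j = n$ this follows from (L) if $N_n$ is a singleton, and is trivial otherwise. Let $j < n$ and $\rho \in \sigma$, and choose a flag $(\K,M)$ realizing $\rho$. The points of color $j+1$ are comeager in $M$, and all of them lie in children of $N_j$. By the Baire category theorem, some portion $M_0$ of $M$ lies in a single child. The flag $(\K,M_0)$ still realizes $\rho$, so by induction $\rho$ is at most the type of that child. The type of $N_j$ is downward closed, so it contains $\rho$.
\end{proof}

Hence $\tau(A) = \tau$, and the theorem is proved. \qed

\medskip

It is easy to describe the six types of depth $2$. Five are shuffles of a single set $C \setminus E$. Here $E$ is the set of points isolated from the left, the set of points isolated from the right, the union of these, a countable dense set of two-sided limit points, or a dense countable union of disjoint Cantor sets nowhere dense in $C$. The sixth is the shuffle of the first two of these five sets together.

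To count types in general, let $\Lambda_n = Q_n \setminus \{t,p\}$. Putting a two-element chain on top of a poset commutes with $D$, so $|D^n(Q_n)| = |D^n(\Lambda_n)| + 2$. For $n = 3$, first allow empty down-sets. The down-sets of $\Lambda_3$ form a $3 \times 3$ grid, and those of the grid form the poset of triples $1 \leq a \leq b \leq c \leq 4$. The down-sets of this last poset are the $66$ totally symmetric plane partitions in a box of side $4$ \cite{Stembridge}. Excluding the empty set at each of the three steps removes three of them, which gives $66 - 3 + 2 = 65$. Finally, $D(Q_n)$ has an antichain of size $n$, and an antichain of size $w \geq 2$ in $P$ yields one of size $\binom{w}{\lfloor w/2 \rfloor}$ in $D(P)$. Iterating this $n-1$ times gives the growth stated in the introduction.

\section{Proof of Theorem 3}

For (a), we repeatedly pass to a subinterval and identify it with $\R$. By the Baire property, and taking complements if necessary, we may assume that $A$ is meager. We may also assume that $A$ is dense.

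Suppose that $A$ is simple on no interval. The Wadge classes of Borel sets are well-founded under inclusion \cite[21.15]{Kechris}, so there is a compact interval $J$ for which $\Gamma(A,J)$ is minimal. Then $A$ is rich on the interior of $J$, and by (R) it is homogeneous there.

Otherwise we may assume that $A$ is simple, say of depth $n$. Since $\R$ is not $(n+1)$-deep, some interval contains no $n$-deep set of color $1$. Pass to this interval. Then pass to a subinterval on which the finite set $S(\R)$ cannot be made smaller by shrinking further. The line is still $n$-deep, so $S(\R)$ is nonempty, and $(\R)$ now realizes it. Claim \ref{compare}(a) with $B = A$ and $j = 0$, together with (H), shows that $A$ is homogeneous.

For (b), note that a homogeneous set is transitive, since the parts on either side of any of its points are copies of the whole. Products of transitive orders are transitive as well. So all of the listed orders are transitive.

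Conversely, let $A$ be uncountable and transitive. It has no endpoints. If one point had an immediate successor then all would, and $A$ would be countable. So $A$ is a separable dense order, and some strictly increasing map sends it onto a dense subset of $\R$. This map is Borel and injective, so its image is Borel \cite[15.1]{Kechris}. We may thus assume that $A$ is dense in $\R$. Its automorphisms then extend to $\R$.

By (a) there is an interval on which $A$ is a copy of some homogeneous Borel set $H$. Let $U$ be the union of all intervals on which $A$ is homogeneous and isomorphic to $H$. By transitivity $A \subseteq U$, so $F = \R \setminus U$ is closed and nowhere dense.

If $H = \R$, then $A = U$. Hence $A \cong L\R$, where $L$ is the countable order of components of $U$, and $L$ is transitive.

If $H$ is meager, then $A$ is covered by countably many thin sets, each inside one of the intervals defining $U$. Their patterns are in $\Age(H)$. Since $U$ is dense, $\Age(H) \subseteq \Age(A)$. Lemma \ref{baf} gives $A \cong H$.

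Suppose finally that $H$ is comeager and $H \neq \R$. The same argument applies to $\R \setminus A$ and $\R \setminus H$, provided that the set $F \subseteq \R \setminus A$ is a countable union of thin sets $K$ with $(K,K) \in \Age(\R \setminus H)$. This is so if $F$ is countable. It is also so if $\R \setminus H$ is uncountable, for then $\R \setminus H$ contains a Cantor set. In the remaining case, $\R \setminus A$ is the union of a countable dense set and the nonempty perfect kernel $F_0$ of $F$. Then $A \cong L\I$, where $L$ is the order of components of $\R \setminus F_0$. This order is countable, dense and has more than one point. Automorphisms of $A$ preserve $F_0$, which is the set of condensation points of $\R \setminus A$. So $L$ is transitive, and therefore $L \cong \Q$. \qed

\begin{center} * \qquad * \qquad * \end{center}

We close with some consequences. The first returns to the decompositions studied in \cite{Ervin}.

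\begin{corollary}
Let $X$ be a homogeneous Borel set and let $2 \leq \kappa \leq \aleph_0$. Then $X$ can be partitioned into $\kappa$ pairwise everywhere isomorphic Borel sets if and only if $X$ is meager.
\end{corollary}

\begin{proof}
Suppose that $X$ is covered by thin sets $K_m$, $m \in \omega$. Form a shuffle $X'$ of a list in which each pattern $(K_m,X)$ appears once for each $i < \kappa$. Let $X_i$ be the part of $X'$ contributed by the index $i$. By (H) and Lemma \ref{baf}, the sets $X'$ and $X_i$ are all homogeneous and isomorphic to $X$. So the $X_i$ are everywhere isomorphic, and an automorphism of $\R$ carries them to a partition of $X$.

If $X$ is comeager, then one part of any such partition is comeager in some interval $I$. All of the parts are dense, so automorphisms of $I$ carry this part to each of the others. Two disjoint sets would then be comeager in $I$.
\end{proof}

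Next, let $N_b$ be the set of reals that are normal in base $b$. It is meager, it is $\mathbf\Pi^0_3$-complete \cite{KL}, and it is invariant under invertible rational affine maps \cite{Wall}. Hence $\Gamma(N_b,I) = \mathbf\Pi^0_3$ for every interval $I$. By \cite{BHS} the same holds for the set of absolutely normal numbers. By (R), any two of these sets are carried onto one another by an increasing homeomorphism of $\R$.

In the proofs of the three theorems, the Borel hypothesis was needed only for Wadge's lemma, the well-foundedness of the Wadge order, the Baire property and the perfect set property. All four hold for arbitrary sets in ZF + DC + AD, and our constructions use no choice beyond DC. This justifies the remark in the introduction. Some determinacy is necessary as soon as we leave the Borel sets. The following is an ordered version of results in \cite{Harrington, Steel}.

\begin{corollary}
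All meager homogeneous sets that are analytic and not Borel are order-isomorphic if and only if analytic determinacy holds.
\end{corollary}

\begin{proof}
Analytic determinacy is equivalent to the statement that every analytic non-Borel subset of $C$ is $\mathbf\Sigma^1_1$-complete \cite{Harrington, Steel}. Assume this statement, and let $A$ be a set as in the corollary. Then $\pi^{-1}[A]$ is complete, so $\Gamma(A,I) = \mathbf\Sigma^1_1$ for every $I$. The proof of Claim \ref{increasing} applies to $A$, because $Y^\sharp$ is analytic whenever $Y$ is. By Lemma \ref{baf}, any two such sets are isomorphic.

For the converse, let $X \subseteq C$ be analytic and not Borel. Remove from $C$ countably many disjoint nowhere dense Cantor subsets, with one in every portion, and put back a complete analytic subset of each. The resulting set $W$ is analytic, comeager in $C$, and complete in every portion. By hypothesis the shuffles of $(C,W)$ and $(C,X)$ are isomorphic. So $W$ is the preimage of the second shuffle under a continuous map $e\colon C \to \R$. By the Baire category theorem, $e$ sends some portion of $C$ into a single copy of $C$ in that shuffle. Hence $X$ is complete.
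\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} E. Akin and K. Hrbacek, \emph{Trees and homogeneous LOTS}, arXiv:2107.13299.

\bibitem{Baumgartner} J. E. Baumgartner, \emph{All $\aleph_1$-dense sets of reals can be isomorphic}, Fund. Math. 79 (1973), 101--106.

\bibitem{BHS} V. Becher, P. A. Heiber and T. A. Slaman, \emph{Normal numbers and the Borel hierarchy}, Fund. Math. 226 (2014), 63--77.

\bibitem{CMM} R. Carroy, A. Medini and S. M\"uller, \emph{Every zero-dimensional homogeneous space is strongly homogeneous under determinacy}, J. Math. Log. 20 (2020), 2050015.

\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Concerning similarity transformations of linearly ordered sets}, Bull. Amer. Math. Soc. 46 (1940), 322--326.

\bibitem{vE} F. van Engelen, \emph{Homogeneous zero-dimensional absolute Borel sets}, CWI Tract 27, Amsterdam, 1986.

\bibitem{vEMS} F. van Engelen, A. W. Miller and J. Steel, \emph{Rigid Borel sets and better quasiorder theory}, Contemp. Math. 65 (1987), 199--222.

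\bibitem{Ervin} G. Ervin, \emph{Decomposing the real line into everywhere isomorphic suborders}, arXiv:2303.11532.

\bibitem{Harrington} L. Harrington, \emph{Analytic determinacy and $0^\sharp$}, J. Symbolic Logic 43 (1978), 685--693.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KL} H. Ki and T. Linton, \emph{Normal numbers and subsets of $\mathbb{N}$ with given densities}, Fund. Math. 144 (1994), 163--179.

\bibitem{LSR} A. Louveau and J. Saint-Raymond, \emph{On the quasi-ordering of Borel linear orders under embeddability}, J. Symbolic Logic 55 (1990), 537--560.

\bibitem{Medini} A. Medini, \emph{A complete classification of the zero-dimensional homogeneous spaces under determinacy}, arXiv:2312.10735.

\bibitem{Morel} A. C. Morel, \emph{A class of relation types isomorphic to the ordinals}, Michigan Math. J. 12 (1965), 203--215.

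\bibitem{Steel} J. R. Steel, \emph{Analytic sets and Borel isomorphisms}, Fund. Math. 108 (1980), 83--88.

\bibitem{Stembridge} J. R. Stembridge, \emph{The enumeration of totally symmetric plane partitions}, Adv. Math. 111 (1995), 227--243.

\bibitem{Wadge} W. W. Wadge, \emph{Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1983.

\bibitem{Wall} D. D. Wall, \emph{Normal numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

\end{thebibliography}

\end{document}
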